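\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{{\cal P}}
\newcommand{\Eany}{E_{\rm any}}
\newcommand{\Efix}{E_{\rm fix}}
\newcommand{\done}{\hfill$\Box$\vspace{0.1in}}

\begin{document}
\title{Coding through feedback outages: the exact anytime reliability of erasure channels with unreliable feedback at high rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahai showed that an erasure channel can retain its perfect-feedback tradeoff between delay and error probability when the feedback link also erases packets. His theorem limits the error exponent by two further quantities: the exponent $\gamma$ of a complete feedback outage, and the Gallager function of the forward link at $\rho=1$. Neither limit is fundamental. The second is removed here at no cost in rate, even with one-bit packets in both directions. The first is exceeded by an encoder that continues to release new bits, at a reduced rate, while it hears nothing.

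A matching converse then determines the anytime reliability exactly at all sufficiently high rates, for every packet size and every erasure feedback link. At a gap $\epsilon$ from capacity, perfect-feedback performance is attainable if and only if $\gamma$ reaches an explicit threshold of order $\epsilon^{3/2}$. Order $\epsilon$ was previously required. Codes designed for a single deadline can gain at most a factor of two in the exponent. For half-duplex nodes, the relative cost of feedback vanishes at capacity.
\end{abstract}

\section{Introduction}

When bits arrive steadily and each has its own deadline, feedback lets the encoder concentrate on the bits that are most urgent. The gain is large. Without feedback, the error exponent with respect to delay obeys the sphere-packing bound \cite{Pinsker,SahaiDelay}, which is quadratic in the gap to capacity. With perfect feedback, an erasure channel attains the uncertainty-focusing bound \cite{SahaiDelay}, which is linear in that gap. A designer would therefore like to know how good the reverse link must be for this gain to survive.

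The closest earlier work is Sahai's \cite{SahaiBalance}, where both links are packet-erasure channels. Its main result, Theorem~2.1, achieves every exponent below the minimum of three quantities: the focusing bound, the exponent $\gamma$ of the event that all feedback packets are erased, and the Gallager function $E_0(C_f,1)$. Theorem~2.2 there removes the third quantity by list decoding, but gives up one bit of every forward packet. Theorem~2.3 charges for feedback channel uses and retains a constant fraction of the focusing bound near capacity. Upper bounds that reflect the unreliability of the feedback are left as an open problem. We know of no later work that removes these restrictions or supplies such bounds. The related study \cite{Joshi} concerns feedback that is reliable but infrequent, under a different delay criterion.

The cap at $\gamma$ arises because the encoder of \cite{SahaiBalance} waits for acknowledgments, so an outage stops all progress. But an encoder can see that it is in an outage, and the forward link still works. Suppose it sends new data at some rate $r$ below the source rate $R$. A delay of $d$ then takes an outage of length $dR/(R-r)$ to build up, unless the forward link also fails to support the rate $r$. Balancing these two events suggests a formula for the reliability. This paper proves that formula at high rates.

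Each direction has an obstacle. For achievability, the decoder does not know which feedback packets were lost, so it does not know how many bits the encoder has released. For the converse, an encoder in an outage has a growing backlog and may send bits long before they are due. This defeats the causality step in Pinsker's argument \cite{Pinsker,SahaiDelay}. The encoder's position resembles that in priority encoding \cite{PET} and multi-rate sequential transmission \cite{Li}. We borrow from those works the comparison of entropies across nested erasure patterns. The additional ingredient is an inequality that bounds the protection bought by early transmissions in terms of the entropy they consume.

Section~\ref{sec:results} states the results. Section~\ref{sec:ach} gives two coding schemes and Section~\ref{sec:conv} gives the upper bounds. Section~\ref{sec:match} matches them and treats the half-duplex case. Two lemmas are proved in the appendices.

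\section{Definitions and main results}\label{sec:results}

The model is that of \cite{SahaiBalance}, with delay counted in forward channel uses.

\begin{definition}
In the $(k_f,k_b,C_f,C_b,\beta_f,\beta_b)$ {\em problem}, each cycle carries $k_f\ge1$ forward packets of $C_f\geq 1$ bits and $k_b\geq1$ feedback packets of $C_b\geq1$ bits. Packets are erased independently, with probabilities $\beta_f,\beta_b\in(0,1)$ respectively. What either side sends in cycle $t+1$ may depend on common randomness and on what it received in cycles $1,\dots,t$. At rate $R$, the forward encoder may also use the first $\lfloor Rk_fC_ft\rfloor$ bits of an iid fair sequence $B_1,B_2,\dots$. Thus the first $\tau_i=k_f\lceil i/(Rk_fC_f)\rceil$ forward packets do not depend on $B_i,B_{i+1},\dots$. A {\em delay $d$ estimate} of $B_i$ uses the first $\tau_i+d$ forward outputs.
\end{definition}

\begin{definition}
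The {\em fixed-delay reliability} $\Efix(R)$ is the supremum of those $\alpha$ such that, for arbitrarily large $d$, some code has delay $d$ error probability at most $e^{-\alpha d}$ for every bit. The {\em anytime reliability} $\Eany(R)$ is the supremum of those $\alpha$ for which a single pair of encoders and a constant $K$ permit error probability at most $Ke^{-\alpha d}$ for every bit and every $d\geq0$.
\end{definition}

Write $C=C_f$, $q=2^C$, $\beta=\beta_f$ and $p=1-\beta$, and assume $0<R<p$. Define
\[
\gamma=-\frac{k_b}{k_f}\ln\beta_b,\qquad
\Lambda(\sigma)=-\ln(\beta+pe^{-\sigma}),\qquad
I(x)=x\ln\frac xp+(1-x)\ln\frac{1-x}{\beta}.
\]
The Gallager function is $E_0(C_f,\rho)=\Lambda(\rho\ln q)$. For $0<x<p$, the sphere-packing exponent is $I(x)=\Lambda(\sigma_x)-\sigma_xx$, where $\sigma_x=-I'(x)$. The critical rate $R_{cr}=p/(p+q\beta)$ is the rate at which $\sigma_x=\ln q$.

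The {\em focusing bound} $E_a(R)$ is the positive root of $\Lambda(\alpha/R)=\alpha$. A positive $\alpha$ lies below it exactly when $\Lambda(\alpha/R)>\alpha$. It is proved in \cite{SahaiDelay} that $\Efix\le E_a$ even with perfect feedback. Together with Theorem~2.1 of \cite{SahaiBalance}, this gives
\begin{equation}\label{eq:old}
\min\{E_a(R),\gamma,E_0(C_f,1)\}\le\Eany(R)\le\Efix(R)\le E_a(R).
\end{equation}

The balance described in the introduction defines a new quantity. The function $(R-r)I(r)/r$ decreases from $\infty$ to $0$ on $(0,R)$. Let $r_0$ be the point where it equals $\gamma$. The {\em blackout exponent} is
\begin{equation}\label{eq:Eb}
E_b(R)=\gamma+I(r_0)=\frac{\gamma R}{R-r_0}=\frac{R\,I(r_0)}{r_0}.
\end{equation}

Two more definitions describe ranges of validity. Control messages will be protected with the exponent
\begin{equation}\label{eq:Ec}
E_c(\bar r)=\min_{0\le x\le1/q}\max\left\{I(x),\ \Big(1-\frac1q\Big)\ln\frac1\beta+\frac{I(qx)}q-\bar r\ln q\right\}.
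\end{equation}
With $h$ the binary entropy in bits, call $x\in(0,p)$ {\em regular} if
\begin{equation}\label{eq:regular}
C\,p\,(p-x)\le x^2\,h(\xi(x)),\qquad\text{where}\quad
\xi(x)=\frac{I(x)}{2(1-x)\ln\frac{1-x}{\beta}}<\frac12 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:exact}
For every forward channel there is an $R_1<p$ such that, for all $R\in[R_1,p)$ and all $(k_f,k_b,C_b,\beta_b)$,
\begin{equation}\label{eq:exact}
\Eany(R)=\min\{E_a(R),E_b(R)\}.
\end{equation}
More precisely, there is an $x_1<p$ such that every $x\in[x_1,p)$ is regular and satisfies $x\geq R_{cr}$ and $pI(x)/x\le E_c(p)$. For any such $x_1$, put $\theta_1=I(x_1)/x_1$. Then (\ref{eq:exact}) holds whenever its right side is at most $\theta_1R$, and one may take $R_1=\Lambda(\theta_1)/\theta_1$. For the binary erasure channel with $\beta\le1/4$, one may take $x_1=R_{cr}$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:exactproof}.
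\vspace{0.1in}

The next three theorems hold at all rates. The first passes the cap $\gamma$ in (\ref{eq:old}).

\begin{theorem}\label{thm:outage}
Let $0\le r<R$, $r\le\bar r\le p$ and $0<\sigma\le\ln q$. Put $\bar\Lambda(\sigma)=\min\{\Lambda(\sigma),\sigma\bar r\}$. Then
\begin{equation}\label{eq:ach}
\Eany(R)\geq\min\left\{E_a(R),\ \frac{\gamma R}{R-r},\ \gamma+\bar\Lambda(\sigma)-\sigma r,\ \Lambda(\sigma),\ E_c(\bar r)\right\}.
\end{equation}
\end{theorem}
{\em Proof:} See Section~\ref{sec:outage}.
\vspace{0.1in}

We have $E_c(\bar r)\geq(1-1/q)\ln(1/\beta)-\bar r\ln q$, and the arithmetic-geometric mean inequality gives $(1-1/q)\ln(1/\beta)\geq\Lambda(\ln q)$. So $r=\bar r=0$ and $\sigma=\ln q$ recover the lower bound in (\ref{eq:old}). Whenever $\gamma$ is strictly the smallest of the three terms there, a small $r>0$ with $\bar r=2r$ does strictly better.

The second theorem removes the cap $E_0(C_f,1)$ without any header bit.

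\begin{theorem}\label{thm:list}
For all packet sizes $C_f,C_b\geq1$, $\Eany(R)\geq\min\{E_a(R),\gamma\}$. In particular, if $\beta_b^{k_b}\le\beta_f^{k_f}$, then $\Eany=\Efix=E_a$ at every rate.
\end{theorem}
{\em Proof:} See Section~\ref{sec:list}.
\vspace{0.1in}

\begin{theorem}\label{thm:converse}
Let $0<x<R$.
\begin{enumerate}
\item[(a)] $\Efix(R)\le I(x)+\gamma R/(R-x)$. In particular, $\Efix(R)\le2E_b(R)-\gamma$.
\item[(b)] If $x^+=x+(p-x)^2/p$ is less than $R$, then $\Eany(R)\le\max\{\gamma+I(x),\ \gamma R/(R-x^+)\}$.
\item[(c)] If $x$ is regular, then $\Eany(R)\le\max\{\gamma+I(x),\ \gamma R/(R-x)\}$.
\end{enumerate}
\end{theorem}
{\em Proof:} See Section~\ref{sec:conv}.
\vspace{0.1in}

Part (c) is the exact converse. The regular range shrinks as packets grow, while part (b) holds for every packet size at the price of a second-order shift in $x$.

\begin{corollary}\label{cor:threshold}
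Let $R=p-\epsilon\geq R_1$, and let $x^*<p$ solve $I(x^*)/x^*=E_a(R)/R$. Then $\Eany(R)=E_a(R)$ if and only if
\[
\gamma\geq\gamma^*(R)=E_a(R)\Big(1-\frac{x^*}R\Big).
\]
As $\epsilon\to0$, $\gamma^*(R)\sim4\epsilon^{3/2}/(\beta\sqrt p)$. Even $\Efix(R)=E_a(R)$ requires $\gamma\geq\big(\frac{2}{3\sqrt3}-o(1)\big)\gamma^*(R)$.
\end{corollary}

\begin{corollary}\label{cor:duplex}
Measure rate and delay per total channel use, forward plus feedback. At rate $R'=p-\epsilon$, a split with $k_b/k_f=\Theta(\epsilon^{3/2})$ has anytime reliability $(1-O(\sqrt\epsilon))E_a(R')$. No split exceeds $E_a(R')$.
\end{corollary}
{\em Proofs:} See Section~\ref{sec:corproofs}.

\subsection{Comparison}

Take the binary erasure channel with $\beta=1/4$. Here $R_{cr}=0.6$, and (\ref{eq:exact}) holds for every feedback link once $R\geq0.7415$. At lower rates $R>0.6$, it holds for $\gamma\le0.09(R-0.6)$. At $R=0.745$, the exponent without feedback is about $0.00007$ and the focusing bound is $0.0394$. With unreliable feedback the values are as follows.
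\begin{center}
\begin{tabular}{l|ccc}
$\gamma$ & $0.0001$ & $0.001$ & $0.01$\\ \hline
lower bound in (\ref{eq:old}) & $0.0001$ & $0.001$ & $0.01$\\
exact $\Eany$ & $0.0028$ & $0.0121$ & $0.0394$
\end{tabular}
\end{center}
The threshold $\gamma^*$ is about $0.0059$, whereas (\ref{eq:old}) asks for $0.0394$.

In the half-duplex case, expanding the tradeoff derived in \cite{SahaiBalance} near capacity gives the fraction $\big(1+2p/(\beta\ln(1/\beta_b))\big)^{-1}$ of the focusing bound. This is about $0.19$ when both links erase a quarter of their packets. Corollary~\ref{cor:duplex} raises the fraction to one.

\section{Coding with unreliable feedback}\label{sec:ach}

From here on, ``encoder'' means the forward encoder, and ``decoder'' includes the feedback encoder. Both schemes divide time into {\em frames} of $w$ forward uses, where $w$ is a large multiple of $k_f$. For frame $j$, the decoder issues a one-bit {\em command} by repeating it in every feedback packet of frame $j-1$. The command can depend on the outputs of frames up to $j-2$.

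Frame $j$ is {\em dark} if all those feedback packets are erased. Otherwise the encoder {\em hears} the command before sending frame $j$. Frames are dark independently, with probability $e^{-\gamma w}$. (Frame 1 is treated as dark, which affects only constant factors.) Let $S_j$ be the set of unerased forward positions in frame $j$.

Constants written $K$ or $O(1)$ may depend on the code parameters, but not on time or bit position. Throughout, $\alpha>0$ is the target exponent and $\theta=\alpha/R$. Both proofs end with the following observation.

\begin{lemma}\label{lem:sum}
Let $\alpha_2>\alpha$. Suppose that whenever $i/C\le Rwt$, the probability of misdecoding bit $i$ at the end of frame $t$ is at most
\[
K\sum_{s=0}^t\exp\big(\theta(i/C-Rws)-\alpha_2w(t-s)\big).
\]
Then $\Eany(R)\geq\alpha$.
\end{lemma}
{\em Proof:} The exponent equals $-\alpha(wt-i/(RC))-(\alpha_2-\alpha)w(t-s)$. Sum over $s$. If $t$ is the last complete frame before the deadline, then $wt-i/(RC)=d+O(1)$. \done

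\subsection{Theorem~\ref{thm:outage}: advancing during an outage}\label{sec:outage}

The encoder will use control words to report which frames were dark. These words must never be confused with data sent in a dark frame. Identify packets with elements of $\mathbb F_q$. Given a set of control words and a list $\cal D$ of data words, all in $\mathbb F_q^w$, call a set of positions {\em weak} if some control word agrees on it with another control word or with a word of $\cal D$.

\begin{lemma}\label{lem:frame}
Fix $m$ and $\bar r$. For large $w$ divisible by $q^{m+1}$, there are $q^m$ control words and a list $\cal D$ such that:
\begin{enumerate}
\item[(a)] $\PP(S_j\text{ is weak})\le e^{-wE_c(\bar r)+o(w)}$;
\item[(b)] for every set $S$ and word $y$, the fraction of $\cal D$ that agrees with $y$ on $S$ is at most $e^{o(w)}q^{-\min(|S|,\bar rw)}$.
\end{enumerate}
Moreover, $E_c(p)>0$.
\end{lemma}
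{\em Proof:} See Appendix~\ref{app:frame}.
\vspace{0.1in}

Let $\alpha$ be below the right side of (\ref{eq:ach}). Then
\begin{equation}\label{eq:alpha1}
\alpha_1=\min\{\Lambda(\theta),\ \gamma+\theta r,\ \gamma+\bar\Lambda(\sigma)-\sigma r,\ \Lambda(\sigma),\ E_c(\bar r)\}>\alpha .
\end{equation}
Large integers $M$, $N$ and $w$ will be chosen in that order. Put $g=\lfloor rw\rfloor$ and $n=Nw$. The scheme is as follows.

\begin{enumerate}
\item Each frame has a {\em type}. A dark frame has type $\mathsf D$. A frame in which the encoder hears $0$ has type $\mathsf H$ (hold). A frame in which it hears $1$ is a {\em control frame}, and is {\em fresh} if the previous command heard was $0$. A fresh frame that comes at most $M^2$ frames after the previous control frame has type $\mathsf J$ (jump). All other control frames have type $\mathsf C$.

\item The encoder {\em releases} the next $g$ packets' worth of message bits in a $\mathsf D$ frame, the next $n$ in a $\mathsf J$ frame, and none otherwise. If too few bits are waiting, it pads with zeros.

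\item A {\em path} of depth $j$ lists, for each of $j$ frames, a type and a released string of the corresponding length. Its {\em schedule} is the list of types, which determines the padding. Its {\em weight} is the number of packets released. Let $z_j^*$ be the true path. Each path ending in $\mathsf H$ has a uniform random label in $\mathbb F_q^w$. Each path ending in $\mathsf D$ has a uniform random label from $\cal D$. All labels are independent. In $\mathsf H$ and $\mathsf D$ frames, the encoder sends the label of $z_j^*$.

\item In a fresh frame, the encoder composes a new {\em report}. This lists the types of all unreported frames up to the present one, or of the oldest $M^3$ if there are more. In every control frame it sends a control word that names the latest report, the parity of the number of reports, and the parity of the number of jumps. So $m$ depends only on $M$.

\item The commands alternate between {\em calls} (runs of $1$) and {\em pauses} (runs of $0$), starting with a call. During a call, the decoder {\em recognizes} a control word in frame $j$ if $S_j$ is not weak and the output agrees with that word. The call ends one frame after the first recognition.

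\item After that recognition, the decoder knows the true schedule through some depth $\nu$. It {\em clears} the latest jump if that jump has depth at most $\nu$ and all consistent depth $\nu$ paths with this schedule agree through the jump. A path is {\em consistent} if each output frame agrees with the corresponding label along the path, or with some control word where the path has type $\mathsf C$ or $\mathsf J$. The next pause lasts $M$ frames if the latest jump has been cleared, and $M^2$ frames otherwise. Frame $0$ counts as a cleared jump that releases nothing.

\item To estimate bits after frame $t$, the decoder considers the consistent paths of depth $t$ that extend the part fixed by the last clearing. It reads the bits from one of least weight.
\end{enumerate}

The control information is never wrong:
\begin{itemize}
\item During a call, only control words and words of $\cal D$ are sent. So every recognition is correct, and every completed call contains a control frame.
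\item Only the first control frame of a call can be fresh. So the control word is constant during a call, and each counter grows by at most one per call. As in the alternating-bit protocol \cite{ABP}, the decoder learns every report and the number of jumps.
\item The true path is consistent, so a clearing fixes a correct initial part.
\item The pause before a jump has fewer than $M^2$ frames. So a jump occurs only after the preceding jump has been cleared.
\end{itemize}

\subsubsection{Ambiguous intervals}
Fix a path $z^*$ of depth $j$, and suppose its labels are sent. Call the frame interval $(u,j]$ {\em ambiguous} if some depth $j$ path of no greater weight agrees with $z^*$ through depth exactly $u$, and is consistent in those frames of $(u,j]$ where $z^*$ has type $\mathsf H$ or $\mathsf D$. Let $k_H$ and $k_D$ count these frames, and let $\Delta$ be the weight that $z^*$ gains on $(u,j]$. For $0<\varsigma\le\ln q$,
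\begin{equation}\label{eq:amb}
\PP\big((u,j]\text{ is ambiguous}\big)\le\exp\big(\varsigma\Delta-k_Hw\Lambda(\varsigma)-k_Dw\bar\Lambda(\varsigma)+(j-u)\,o(w)\big).
\end{equation}
Indeed, there are at most $4^{j-u}q^\Delta$ rival paths. After depth $u$, the labels of $z^*$ are independent of those of any rival. Given the erasures, a rival therefore survives an $\mathsf H$ frame with probability at most $q^mq^{-|S|}$. By Lemma~\ref{lem:frame}(b), it survives a $\mathsf D$ frame with probability at most $e^{o(w)}q^{-\min(|S|,\bar rw)}$. These events are independent across frames. Following Gallager \cite{Gallager}, raise the union bound to the power $\varsigma/\ln q\le1$ and average over the erasures. This gives (\ref{eq:amb}), because
\[
\mathbb E\,e^{-\varsigma|S|}=e^{-w\Lambda(\varsigma)},\qquad
\mathbb E\,e^{-\varsigma\min(|S|,\bar rw)}\le2e^{-w\bar\Lambda(\varsigma)} .
\]

\subsubsection{The history of an error}
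Suppose bit $i$ is misdecoded after frame $t$, where $i/C\le Rwt$. Let $u\le t$ be the depth through which the chosen path is correct. Bit $i$ has not been released by frame $u$. If $u<t$, then $(u,t]$ is ambiguous. It contains at most one jump, since every jump but the latest has been cleared.

Let $s_0\le u$ be the last frame in which padding was used, or $0$ if there is none. If $s_0\le1$, put $s=0$. Otherwise $s_0$ is a jump, because for large $w$ at least $g$ packets' worth of bits arrive in each frame. In that case let $s$ be the preceding jump. The queue is emptied at $s_0$, so
\[
Rw(s_0-s-1)-1\le g(s_0-s)+n,
\]
and hence $s_0-s=O(1)$. In both cases, by frame $s_0$ the jump $s$ has been cleared and all frames through $s$ have been reported.

Put $k=t-s$. Let $\Delta^*$ be the true weight gained on $(s,u]$, and let $J$ be the number of jumps there. No padding is used in $(s_0,u]$, so
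\begin{equation}\label{eq:weight}
nJ\le\Delta^*\le i/C-Rws+O(1)\le Rwk+O(1).
\end{equation}

Call frame $j$ {\em covered} if some consistent depth $j$ path with the true schedule differs from $z_j^*$. Scan backward from $j=u$ while $j>s_0$. If $j$ is not covered, move to $j-1$. If it is covered, choose such a path, let $j'$ be the depth through which it is correct, {\em select} the interval $(j',j]$, and move to $j'$. Since jump $s$ has been cleared, $j'\geq s$. The selected intervals are disjoint and ambiguous, lie in $(s,u]$, and contain every covered frame of $(s_0,u]$.

\subsubsection{The idle time}
Call a frame {\em idle} if it lies in $(s,s_0]$, or is a control frame in $(s,t]$ whose $S_j$ is not weak, or is an uncovered $\mathsf H$ frame in $(s_0,u]$. We claim that the number of idle frames is at most
\begin{equation}\label{eq:idle}
4k/M+2M^2J+O(1)\ \le\ \delta k+O(1),\qquad \delta=4/M+2M^2R/N .
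\end{equation}

A call has at most two control frames that are not weak, and calls are separated by at least $M$ frames. These frames number at most $2k/M+O(1)$.

Every $\mathsf H$ frame lies in a pause. Consider only the pauses that contain an uncovered $\mathsf H$ frame of $(s_0,u]$. The jumps divide them into at most $J+1$ groups. Set aside the last long pause and the last short pause in each group. These account for at most $2M^2(J+1)$ frames. For each remaining pause, the next control frame is fresh, lies in $(s_0,u]$, and is not a jump.
\begin{itemize}
\item Suppose the pause is long. If the next report reached the present, the decoder would know the schedule through an uncovered frame that follows the latest jump. It would clear that jump, and all later pauses in the group would be short. Hence the report has $M^3$ entries, all from $(s,u]$. There are at most $k/M^3$ such reports, so these pauses contain at most $k/M$ frames.
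\item Suppose the pause is short. Since no jump follows, it lies between consecutive control frames that are more than $M^2$ apart. Distinct pauses lie in distinct gaps. So these pauses contain at most $M(k/M^2+2)$ frames.
\end{itemize}
Adding the counts and using (\ref{eq:weight}) proves (\ref{eq:idle}).

\subsubsection{Finishing the proof}
Fix $s$, and condition on the message and on $z_s^*$. A {\em pattern} specifies $u$, the types of the frames in $(s,t]$, the weak control frames, the idle frames and the selected intervals. There are at most $c^k$ patterns, for an absolute constant $c$. Only those that obey (\ref{eq:weight}) and (\ref{eq:idle}) need to be counted.

A pattern determines the true path. If the pattern occurs, then its $\mathsf D$ frames are dark, its designated control frames are weak, and its selected intervals and $(u,t]$, if nonempty, are ambiguous for that fixed path. These events involve disjoint sets of erasures and labels, none of which affects $z_s^*$. So their probabilities multiply.

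Apply (\ref{eq:amb}) with $\varsigma=\theta'=\min(\theta,\sigma)$ on the selected intervals, and with $\varsigma=\sigma$ on $(u,t]$. Up to $e^{o(w)}$ per frame, the factors are as follows.
\begin{itemize}
\item A weak control frame contributes $e^{-wE_c(\bar r)}\le e^{-\alpha_1w}$.
\item An $\mathsf H$ frame in any of the ambiguous intervals contributes at most $e^{-\alpha_1w}$.
\item A $\mathsf D$ frame in $(s,u]$ contributes $e^{-\gamma w}$ if it is outside the selected intervals, and $e^{-\gamma w-w\bar\Lambda(\theta')+\theta'g}$ if it is inside. Both are at most $e^{-\alpha_1w+\theta g}$. For the second, either $\bar\Lambda(\theta')=\Lambda(\theta')\geq\alpha_1$, or $\bar\Lambda(\theta')=\theta'\bar r\geq\theta'r$.
\item A $\mathsf D$ frame in $(u,t]$ contributes $e^{-\gamma w-w\bar\Lambda(\sigma)+\sigma g}\le e^{-\alpha_1w}$.
\item Each jump in $(s,u]$ contributes a further factor of at most $e^{\theta n}$. The possible jump in $(u,t]$ contributes the constant $e^{\sigma n}$.
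\end{itemize}
Every frame that is not idle appears in the first four items. The total over all patterns is therefore at most
\[
K\exp\big(\theta(i/C-Rws)-\alpha_1(1-\delta)wk+k\,o(w)\big).
\]
Choose $M$ and then $N$ so that $\alpha_1(1-\delta)>\alpha$. For large $w$, Lemma~\ref{lem:sum} applies. \done

\subsection{Theorem~\ref{thm:list}: list decoding without headers}\label{sec:list}

As in Theorem~2.2 of \cite{SahaiBalance}, each block is decoded to a short list, and the decoder then asks for a few message bits. The task is to hold this conversation on binary links without losing any of the exponent. The exchange below adapts a device of Gupta and Zhang \cite{GZ} for adversarial erasures: within a block of rounds, a symbol changes its meaning once a first $1$ has been acknowledged.

Let $\alpha<\min\{E_a(R),\gamma\}$, so that $\alpha_1=\min\{\Lambda(\theta),\gamma\}>\alpha$. A frame is {\em good} if it is not dark and $S_j\neq\emptyset$. Since $\Lambda(\theta)<\ln(1/\beta)$, a frame is bad with probability at most $2e^{-\alpha_1w}$.

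Group the frames into {\em chunks} of $M$. An {\em exchange} occupies one chunk and carries a bit $b$ to the encoder and a reply $a$ to the decoder. During it, each forward frame repeats either the symbol $0$ or the symbol $1$.
\begin{itemize}
\item The decoder commands $b$ until it receives a $1$. From two frames later, it commands $1-b$.
\item The encoder sends $0$ until it hears a command, which must be $b$. It then chooses $a$. From that frame on, it sends $1$ whenever it hears $b$, and sends $a$ in all other frames, including dark ones.
\end{itemize}
Any packet received under the command $1-b$ equals $a$. The decoder ignores the last frame of the chunk, so that it can issue its next command in time. If the chunk has four good frames, the decoder has received a $1$ by the first of them and the reply by the third. A reply also proves that the encoder heard $b$.

The conversation is a sequence of {\em steps}. An attempt at a step consists of a {\em pulse} of chunks with $b=1$, followed by a {\em rest} of chunks with $b=0$ that lasts until a reply arrives. The encoder {\em notices} a pulse if it hears any command in it. During a rest, it replies with the parity of the number of pulses noticed. When a rest ends, both sides therefore agree on whether the step has been completed. If the pulse was not noticed, the attempt is repeated. Let $W$ be a multiple of $M^2$. There are three kinds of step.
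\begin{enumerate}
\item {\em Forward bit.} The pulse lasts until a reply arrives, and the reply is the bit.
\item {\em Backward bit.} For a $0$, the pulse lasts until a reply arrives or $M$ chunks have passed. For a $1$, it lasts until replies have arrived in two chunks at least $M$ apart. The encoder reads $1$ exactly when it heard the pulse in two chunks at least $M$ apart.
\item {\em Burst.} No exchanges are run in this pulse. The decoder commands $1$ through the next frame whose index is a multiple of $W$. The encoder sends data from the first frame in which it hears the pulse through that last frame.
\end{enumerate}

Fix an integer $\ell$ with $\theta\le(\ell+1)\ln q$. A block has $nC$ bits. It is taken from the queue at its first data frame, with zero padding if necessary. Each data packet consists of $C$ independent uniform random parities of the block. The two sides repeat the following sequence: one burst; $\lceil\log_2W\rceil$ forward bits that give its length; and one backward bit that says whether the solutions of the equations received so far form a space of dimension at most $\ell$. Once they do, some $\ell$ coordinates determine the block. The decoder names these with $\ell\lceil\log_2(nC)\rceil$ backward bits and obtains them with $\ell$ forward bits. Every block, and its padding, is thus learned without error.

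\subsubsection{The idle time}
Suppose bit $i$ has not been delivered after frame $t$, where $i/C\le Rwt$. Among the blocks begun by then that precede the block of bit $i$, take the last padded one. Let $s+1$ be its first data frame, with $s=0$ if there is no such block. Put $k=t-s$. If $J$ blocks begin in $(s,t]$, then
\[
nJ\le i/C-Rws+O(1)\le Rwk+O(1).
\]

Call a frame of $(s,t]$ idle if it is good and carries no data, or if it carries data in the latest burst of its block. The second kind number at most $JW$. The first kind lie in exchanges. Chunks without a reply contribute at most $3k/M+O(1)$. An attempt has at most $M+2$ chunks with a reply if its pulse is noticed, and one otherwise. An unnoticed pulse lasts $M^2$ frames or ends at a multiple of $W$, so there are at most $2k/M^2+O(1)$ of them. There are at most $k/W+O(1)$ bursts. The idle frames therefore number at most
\[
\frac{5k}M+M(M+2)\Big[\frac kW(\log_2W+3)+J\ell\big(\log_2(nC)+2\big)\Big]+JW+O(1).
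\]
Given $w$ and $\delta>0$, this is at most $\delta k+O(1)$ once $M$, $W$ and $n$ are chosen large, in that order.

\subsubsection{Finishing the proof}
Suppose $v$ packets of a block are received. The solution space has dimension above $\ell$ only if some $\ell+1$ linearly independent vectors satisfy the homogeneous equations. This has probability at most $\min\{1,q^{(\ell+1)(n-v)}\}\le e^{\theta(n-v)}$. After a fixed set of $k'$ data frames, the probability is thus at most $e^{\theta n-k'w\Lambda(\theta)}$.

For each block, the data frames that are not idle leave a dimension above $\ell$, or there are no such frames and the bound is trivial. All other frames that are not idle are bad. Mark each frame as idle, data or bad, and mark where blocks begin. There are at most $6^k$ markings. For a fixed marking, the events just described are independent. The total for this $s$ is at most
\[
K\,12^k\exp\big(\theta(i/C-Rws)-\alpha_1(1-\delta)wk\big).
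\]
Choose $\delta$ and $w$ with $\alpha_1(1-\delta)-(\ln12)/w>\alpha$, and apply Lemma~\ref{lem:sum}. The last assertion of the theorem follows from $E_a(R)<\ln(1/\beta)$. \done

\section{The cost of a blackout: Theorem~\ref{thm:converse}}\label{sec:conv}

Fix any code, and let $\omega$ collect all its randomization. Let $X_1,X_2,\dots$ be the packets that the encoder sends if every feedback packet is erased. They depend only on $\omega$ and the message, so they form a code without feedback. A blackout that covers the first $T$ forward uses has probability at least $e^{-\gamma(T+k_f)}$. Error probabilities at time $T$ for the blackout code are therefore at most $e^{\gamma(T+k_f)}$ times the original ones.

Let $S'\subseteq S$ be random sets of positions. Independently, each position lies in $S$ with probability $p$ and in $S'$ with probability $x$. Let $Y$ and $U$ be the outputs that reveal $X$ on $S$ and on $S'$ respectively. Entropies are in base $q$ and are conditioned on $(\omega,S,S')$. Superscripts denote initial segments, and $B^{[y]}$ denotes the first $\lfloor Cy\rfloor$ bits.

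We use the standard change of measure. Suppose the delivery probability is lowered from $p$ to $x$ in $j\le T$ fixed positions. By Hoeffding's inequality for the log-likelihood ratio, an event of probability $P$ then has probability at most
\begin{equation}\label{eq:tilt}
P\,e^{jI(x)+\eta T}+e^{-c_\eta T},
\end{equation}
for every $\eta>0$ and some $c_\eta>0$.

\subsection{Part (a): a single deadline}

This is the feedforward argument of \cite{Pinsker,SahaiDelay}, applied inside a blackout. Suppose $\Efix(R)>I(x)+\gamma v$ for some $v>R/(R-x)$. Take $T=\lceil vd\rceil$ for large delays $d$ at which good codes exist. In the blackout code, each bit with $\tau_i+d\le T$ has error probability at most $e^{-(I(x)+\eta')d}$, for a fixed $\eta'>0$.

A decoder that knows $(\omega,B^{i-1})$ can generate the first $\tau_i$ outputs itself. Applying (\ref{eq:tilt}) to the next $d$ positions, and then Fano's inequality, gives $H(B_i\mid B^{i-1},U^T)=o(1)$ uniformly over these bits. Summing yields $(1-o(1))R(T-d)\le H(U^T)\le xT$. This contradicts $v>R/(R-x)$. The second assertion is the case $x=r_0$. \done

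\subsection{Part (b): bounding the benefit of early transmission}

Let $\gamma<\alpha<\Eany(R)$, and put $a=\alpha-\gamma$ and $r=Ra/\alpha$. In the blackout code, bit $i$ can be estimated from $Y^T$ with error probability at most
\begin{equation}\label{eq:black}
K\exp\big(-a(T-i/(rC))\big)\qquad\text{for all }i,T .
\end{equation}
For $y<R$, the inequality $r\le y$ is equivalent to $\alpha\le\gamma R/(R-y)$. So it suffices to assume $a>I(x)$, and to prove $r\le x^+$ for part (b) and $r\le x$ for part (c).

Summing Fano's inequality over the bits in (\ref{eq:black}) gives
\begin{equation}\label{eq:fano}
H(B^{[rT]}\mid Y^T)=O(1).
\end{equation}
Both parts use the mixed observation $Z=(U^t,Y_{t+1},\dots,Y_T)$, for a suitable $t\le T$.

Put $\bar L_T=H(Y^T\mid B^{[rT]})$. This is the entropy spent on bits that are not yet due. Let $\bar\lambda=\limsup\bar L_T/T\le p$. By (\ref{eq:fano}),
\begin{equation}\label{eq:count}
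rT+\bar L_T-O(1)\le H(Y^T)\le xt+p(T-t)+\sum_{s\le t}H(Y_s\mid Z,Y^{s-1}).
\end{equation}
Take $\delta=1-x/p$, $D=\lceil\delta T\rceil$ and $t=T-D-\lceil\eta T\rceil$, with $\eta>0$ small.

For $s\le t$, the prefix $B^{[r(s+D)]}$ can be decoded from $Y^T$ with error probability $O(e^{-a(t-s)-a\eta T})$. The observation $(Z,Y^{s-1})$ has the lowered delivery probability in only $t-s+1$ positions. By (\ref{eq:tilt}), it also determines this prefix with error probability exponentially small in $T$. Conditioning on the prefix therefore changes the $s$th summand in (\ref{eq:count}) by an exponentially small amount. Also, $Y_s$ is known from $Z$ unless $s\in S\setminus S'$. Hence
\[
\sum_{s\le t}H(Y_s\mid Z,Y^{s-1})\le\delta\sum_{s\le t}H\big(Y_s\mid Y^{s-1},B^{[r(s+D)]}\big)+o(1).
\]
The terms on the right with $(j-1)D<s\le jD$ sum to at most $\bar L_{jD}$. There are $\lceil t/D\rceil\le1/\delta$ such groups, and each has $jD\le T$. So the right side is at most $\bar\lambda T+o(T)$. Now (\ref{eq:count}) gives
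\[
r+\bar\lambda\le x+(p-x)(\delta+\eta)+\bar\lambda .
\]
Let $\eta\to0$. \done

\subsection{Part (c): the exact bound}

The loss in part (b) comes from the final stretch $(t,T]$, whose length was a fixed fraction of $T$. It disappears if that length can be made proportional to the entropy sent early. The next lemma makes this possible.

Write $\imath(A\mid A')=-\log_q\PP(A\mid A',\omega,S,S')$, evaluated at the realized values. This is nonnegative, obeys the chain rule, and has mean $H(A\mid A')$.

\begin{lemma}\label{lem:thin}
Let $X^T$ and a bit $V$ be functions of a random message from a finite set. For an observation $O$, let $e(O)$ be the probability that $V$ differs from an independent sample of its posterior given $O$. Put
\[
\kappa=\frac{C\,I(x)}{x\,h(\xi(x))}.
\]
Then for all $0\le\tau\le t\le T$, $y\geq0$ and $\eta>0$,
\[
e(Z)\le e(Y^T)\exp\big(\kappa y+I(x)(t-\tau)+\eta T\big)+\PP\big(\imath(U^\tau)>y\big)+\frac{K}{\eta^2T},
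\]
where $K$ depends only on $p,x,q$.
\end{lemma}
{\em Proof:} See Appendix~\ref{app:thin}.
\vspace{0.1in}

In (\ref{eq:tilt}), degrading the first $\tau$ positions would cost $\tau I(x)$. The lemma charges only for the information in those positions. Note that $e(O)$ lies between the optimal error probability and twice that value.

\subsubsection{Information densities}
The amount sent early need not concentrate around its mean. We therefore use its limit superior in probability, as in the information-spectrum method \cite{Han}. Below, $o_P(T)$ denotes a term whose ratio to $T$ tends to zero in probability, uniformly in the other indices.

For any conditional probability mass function $Q$, Markov's inequality gives
\begin{equation}\label{eq:codelength}
\PP\big(\imath(A\mid A')>-\log_qQ(A\mid A')+v\big)\le q^{-v}.
\end{equation}
In particular, extra conditioning increases $\imath$ by at most $o_P(T)$. Taking $Q$ uniform gives
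\begin{equation}\label{eq:Zsize}
\imath(Z)\le xt+p(T-t)+o_P(T).
\end{equation}

Define
\[
L_t=\imath(Y^t\mid B^{[rt]}),\qquad \lambda=\inf\{y:\PP(L_t>yt)\to0\}\in[0,p].
\]
For every $\eta>0$,
\begin{equation}\label{eq:lambda}
\max_{\tau\le T}\PP\big(L_\tau>(\lambda+\eta)T\big)\to0,\qquad
\limsup_{T\to\infty}\PP\big(L_T>(\lambda-\eta)T\big)>0 .
\end{equation}

Let $\pi_s$ be the law of $X_s$ given $(\omega,B^{[rt]},Y^{s-1})$. Then $L_t$ is the sum of $-\log_q\pi_s(X_s)$ over $s\le t$ in $S$. This sum differs from $p\sum_{s\le t}H(\pi_s)$ by a martingale with variance $O(t)$. The same sum over $S\setminus S'$ differs from $(p-x)\sum_{s\le t}H(\pi_s)$ by another such martingale. Given $(Z,B^{[rt]})$, the product of $\pi_s(X_s)$ over $s\le t$ in $S\setminus S'$ is a probability mass function for the missing symbols of $Y^t$. So (\ref{eq:codelength}) gives
\begin{equation}\label{eq:missing}
\imath(Y^t\mid Z,B^{[rt]})\le(1-x/p)L_t+o_P(T).
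\end{equation}

\subsubsection{Finishing the proof}
Fix $\eta>0$ and choose $t$ by
\[
T-t=\min\Big\{T,\ \big\lceil\big(\kappa(\lambda+2\eta)+2\eta\big)T/a\big\rceil\Big\}.
\]
Consider a bit $i\le rCt$, and put $\tau=\lfloor(i-1)/(rC)\rfloor\le t$. Apply Lemma~\ref{lem:thin} to $V=B_i$ with $y=(\lambda+2\eta)T$, conditionally on $(\omega,B^{i-1})$, and then average.

By (\ref{eq:black}), the average of $e(Y^T)$ is $O(e^{-a(T-\tau)})$. Since $a>I(x)$, the choice of $t$ makes the first term of the lemma $O(e^{-\eta T})$. Since $B^{i-1}$ includes $B^{[r\tau]}$,
\[
\imath(U^\tau\mid B^{i-1})\le\imath(Y^\tau\mid B^{i-1})\le L_\tau+o_P(T).
\]
So the second term tends to zero by (\ref{eq:lambda}). Thus $H(B_i\mid B^{i-1},Z)=o(1)$ uniformly in $i$, and
\begin{equation}\label{eq:decoded}
\imath(B^{[rt]}\mid Z)=o_P(T).
\end{equation}
This is trivially true if $t=0$.

By (\ref{eq:fano}) and the chain rule,
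\[
rT+L_T+o_P(T)=\imath(Y^T)\le\imath(Z)+\imath(B^{[rt]}\mid Z)+\imath(Y^t\mid Z,B^{[rt]}).
\]
Insert (\ref{eq:Zsize}), (\ref{eq:missing}) and (\ref{eq:decoded}). By (\ref{eq:lambda}), along a subsequence there is a probability bounded away from zero that both $L_T>(\lambda-\eta)T$ and $L_t\le(\lambda+\eta)T$. Dividing by $T$, and letting $T\to\infty$ and then $\eta\to0$, gives
\[
r+\lambda\le x+\Big[\frac{(p-x)\kappa}a+1-\frac xp\Big]\lambda .
\]
Regularity says exactly that $(p-x)\kappa/I(x)\le x/p$. The bracket is therefore at most one, and $r\le x$. \done

\subsection{Low rates}

Formula (\ref{eq:exact}) cannot hold without some restriction. Fix $\omega$ and all bits after the first $k$, and let $T=\tau_k+d$. By Plotkin's averaging argument \cite{Plotkin}, two of the $2^k$ blackout codewords of length $T$ differ in at most $(1-1/q)T/(1-2^{-k})$ positions. If those positions are erased, one of the first $k$ bits is wrong with probability at least $2^{-k}$. Letting $d\to\infty$ and then $k\to\infty$ gives
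\[
\Efix(R)\le\gamma+(1-1/q)\ln(1/\beta).
\]
As $R\to0$, however, $\min\{E_a,E_b\}\to\ln(1/\beta)$. So (\ref{eq:exact}) fails at low rates whenever $\gamma<\frac1q\ln(1/\beta)$.

\section{Matching the bounds and sharing the medium}\label{sec:match}

\subsection{Theorem~\ref{thm:exact}: the exact reliability}\label{sec:exactproof}

As $x\uparrow p$, we have $\xi(x)\sim(p-x)/(4p\beta)$, so $h(\xi(x))/(p-x)\to\infty$. Also $I(x)\to0$, while $E_c(p)>0$. Hence $x_1$ exists.

Let $\alpha^\circ=\min\{E_a(R),E_b(R)\}\le\theta_1R$. The function $I(x)/x$ decreases continuously to zero as $x\uparrow p$, so $\alpha^\circ=RI(x)/x$ for some $x\in[x_1,p)$. By (\ref{eq:Eb}), $x\geq r_0$.

We also have $x<R$, because both exponents exceed $I(R)$. For $E_b$ this follows from (\ref{eq:Eb}). For $E_a$, the inequality $\Lambda(\sigma_R)-\sigma_RR=I(R)>0$ gives $\sigma_R<E_a/R$, and hence $I(R)<\Lambda(\sigma_R)<E_a$.

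Apply Theorem~\ref{thm:outage} with $r=x$, $\bar r=p$ and $\sigma=\sigma_x$. Here $\sigma_x\le\ln q$ because $x\geq R_{cr}$, and $\bar\Lambda=\Lambda$. Each term of (\ref{eq:ach}) is at least $\alpha^\circ$:
\begin{itemize}
\item Since $x\geq r_0$, we have $\gamma\geq(R-x)I(x)/x$. This gives both $\gamma R/(R-x)\geq\alpha^\circ$ and $\gamma+I(x)\geq\alpha^\circ$.
\item Convexity gives $I(x)\le\sigma_x(p-x)$, and regularity gives $(p-x)^2\le x^2$. So $\alpha^\circ=I(x)+(R-x)I(x)/x\le I(x)+\sigma_xx=\Lambda(\sigma_x)$.
\item $\alpha^\circ\le pI(x)/x\le E_c(p)$.
\end{itemize}
Thus $\Eany\geq\alpha^\circ$. If $\alpha^\circ=E_a$, the converse is (\ref{eq:old}). Otherwise $x=r_0$ is regular, and Theorem~\ref{thm:converse}(c) gives $\Eany\le E_b$. If $R\geq\Lambda(\theta_1)/\theta_1$, then $E_a(R)\le\theta_1R$, which justifies the stated $R_1$.

Finally, let $C=1$, $\beta\le1/4$ and $R_{cr}=p/(1+\beta)\le x<p$. Then $1-x\le2\beta/(1+\beta)$. Since $I''\geq1/(p(1-x))$ on $[x,p]$, we have $I(x)\geq(p-x)^2/(2p(1-x))$. Together with $\ln\frac{1-x}\beta\le\frac{p-x}\beta$, this gives
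\[
\xi(x)\geq\frac{\beta(p-x)}{4p(1-x)^2}\geq y,\qquad\text{where}\quad y=\frac{(p-x)(1+\beta)^2}{16p\beta}\le\frac18 .
\]
On $[0,1/8]$ we have $h(y)\geq4y$. Hence $x^2h(\xi(x))\geq p(p-x)/(4\beta)\geq p(p-x)$, so $x$ is regular. Also
\[
\frac{pI(x)}x\le2\beta\ln2-(1+\beta)\ln(1+\beta)\le(2\ln2-1)\beta<\frac12\ln\frac43\le I(1/2)\le E_c(p).
\]
So $x_1=R_{cr}$ is admissible. \done

\subsection{The threshold and the half-duplex split}\label{sec:corproofs}

By (\ref{eq:Eb}), $E_b\geq E_a$ exactly when $r_0\le x^*$. This is the condition $\gamma\geq(R-x^*)I(x^*)/x^*=\gamma^*(R)$.

From $\Lambda(\sigma)=p\sigma-p\beta\sigma^2/2+O(\sigma^3)$ we get $E_a(p-\epsilon)=2\epsilon/\beta+O(\epsilon^2)$. From $I(x)\sim(p-x)^2/(2p\beta)$ we get $p-x^*\sim2\sqrt{p\epsilon}$. These give the asymptotic form of $\gamma^*$. If $\Efix=E_a$, apply Theorem~\ref{thm:converse}(a) at the $x<p$ with $I(x)=E_a/3$. It gives
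\[
\gamma\geq\frac23E_a\Big(1-\frac xR\Big)\sim\frac2{3\sqrt3}\gamma^*.
\]
This proves Corollary~\ref{cor:threshold}.

For Corollary~\ref{cor:duplex}, choose a rational ratio $k_b/k_f$ such that $\gamma$ lies between $5$ and $6$ times $\epsilon^{3/2}/(\beta\sqrt p)$. The rate per forward use is
\[
R=R'(1+k_b/k_f)=p-\epsilon\big(1-O(\sqrt\epsilon)\big).
\]
So $R\geq R_1$ and $\gamma\geq\gamma^*(R)$ for small $\epsilon$. The reliability per total use is then
\[
\frac{E_a(R)}{1+k_b/k_f}=\big(1-O(\sqrt\epsilon)\big)E_a(R').
\]
For any split, the reliability is at most $E_a(R)\le E_a(R')$, and it is zero if $R\geq p$. \done

\section{Conclusions}

At high rates, an erasure feedback link affects the anytime reliability only through its outage exponent, and the reliability is the smaller of the focusing bound and the blackout exponent. An optimal encoder keeps advancing while it hears nothing. Near capacity this reduces the feedback requirement so much that a half-duplex system performs, to first order, as if its feedback were perfect and free. When a feedback outage is no more likely than a forward outage, the focusing bound is attained at every rate and every packet size.

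Two questions remain. The anytime reliability with a weak feedback link is not determined at low rates, where (\ref{eq:exact}) is false in general. And in the range of Theorem~\ref{thm:exact}, when $E_b<E_a$, the reliability of codes designed for one deadline is determined only within a factor of two.

\appendices

\section{Control words: Lemma~\ref{lem:frame}}\label{app:frame}

Divide the frame into $q^m$ equal segments indexed by $v\in\mathbb F_q^m$. The control word indexed by $c\in\mathbb F_q^m$ takes the value $c\cdot v$ throughout segment $v$. Call a word {\em balanced} if every symbol occurs equally often in every segment. A control word agrees with any other control word, and with any balanced word, in exactly $w/q$ positions.

Balanced words make up a fraction at least $(w+1)^{-q^{m+1}}$ of all words. Form $\cal D$ by drawing $\lceil q^{\bar rw}\rceil$ balanced words independently and uniformly. The number that agree with a given $y$ on a given $S$ is binomial, with mean $\mu\le|{\cal D}|e^{o(w)}q^{-|S|}$. By the Chernoff bound, it exceeds $w(1+\mu)$ with probability at most $(e/w)^w$. There are only $(q+1)^w$ choices of $S$ and the values on it. So for large $w$, some $\cal D$ obeys all these bounds. This is (b).

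A weak set has size $xw$ with $x\le1/q$. The probability that $|S_j|=xw$ is at most $e^{-wI(x)}$. The probability that $S_j$ has this size and lies in a given set of $w/q$ positions is at most $\beta^{w(1-1/q)}e^{-(w/q)I(qx)}$. There are at most $q^m(q^m+|{\cal D}|)$ agreement sets. Take the smaller of the two resulting bounds and sum over the at most $w+1$ sizes. This gives (a).

By comparing derivatives and the values at $x=0$, the second entry of the maximum in (\ref{eq:Ec}) equals
\[
I(x)+\int_0^x\ln\frac{1-y}{1/q-y}\,dy-\bar r\ln q .
\]
The first entry vanishes only at $x=p$. If $p\le1/q$ and $\bar r=p$, the second entry is positive there, since the integrand exceeds $\ln q$ for $y>0$. By continuity and compactness, $E_c(p)>0$. \done

\section{A change of measure priced by information: Lemma~\ref{lem:thin}}\label{app:thin}

The idea is to change the erasure probability only where the next symbol is hard to predict. A similar economy underlies the decision-tree inequality of O'Donnell and Servedio \cite{OS}, which charges only for coordinates that are queried. Here a predictable symbol need not be fully determined, and its remaining effect has to be bounded separately.

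Let $\mu$ be the law of the message $m$. For a set $F$ of positions, let $\mu_F(m)$ be the total mass of the messages whose codewords agree with that of $m$ on $F$. Let $A=A(m,m')$ be the set on which the codewords of $m$ and $m'$ agree. Let $P_Y$ and $P_Z$ be the laws of the sets of positions revealed by $Y^T$ and by $Z$. Then
\begin{equation}\label{eq:replica}
e(Y^T)=\sum_{m,m':\,V(m)\neq V(m')}\mu(m)\mu(m')\sum_{F\subseteq A}\frac{P_Y(F)}{\mu_F(m)},
\end{equation}
and the same formula with $P_Z$ gives $e(Z)$.

For $s\le\tau$, let $\pi_s$ be the law of $X_s$ given $U^{s-1}$. Let $\hat x_s$ be a most likely symbol, and put $\xi_s=1-\pi_s(\hat x_s)$. Call position $s$ {\em light} if $s\le\tau$ and $\xi_s<\xi(x)$. Call all other positions $s\le t$ {\em heavy}. The status of a position depends only on what was revealed before it.

\subsection{Comparing the two experiments}

Given $m$ and $F$, form a random subset $F'\subseteq F$ by scanning from left to right. Compute the status of $s$ from the symbols at earlier positions of $F'$. If $s\in F$ is light, keep it with probability $x/p$. Keep every other $s\in F$. Since $\mu_{F'}(m)\geq\mu_F(m)$, replacing $1/\mu_F(m)$ in (\ref{eq:replica}) by the average of $1/\mu_{F'}(m)$ can only decrease the sum.

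Now fix $m$, $m'$ and $F'\subseteq A$. This fixes the status of every position. The joint probability of $(F,F')$, summed over $F'\subseteq F\subseteq A$, is a product over positions:
\begin{itemize}
\item A position that is not light contributes $p$ if it is in $F'$, and $\beta$ otherwise.
\item A light position contributes $x$ if it is in $F'$, $1-x$ if it is in $A\setminus F'$, and $\beta$ if it is outside $A$.
\end{itemize}
This product equals $P_Z(F')e^{-G}$, where
\[
G=\sum_{s\ \rm heavy}\Big[{\bf1}_{s\in F'}\ln\frac xp+{\bf1}_{s\notin F'}\ln\frac{1-x}\beta\Big]+\ln\frac{1-x}\beta\cdot\#\{s\text{ light}:s\notin A\}.
\]
Consider the experiment in which $Z$ is observed, $F'$ is its set of revealed positions, and $m'$ is drawn from the posterior given $Z$. We have shown that
\[
e(Y^T)\geq\mathbb E\big[{\bf1}_{V(m)\neq V(m')}\,e^{-G}\big].
\]
Hence, for every $g$,
\begin{equation}\label{eq:G}
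e(Z)\le e^g\,e(Y^T)+\PP(G>g).
\end{equation}

\subsection{Bounding the cost}

Write $\approx$ when two quantities differ by a term of mean square $O(T)$, with a constant depending only on $p,x,q$. The first sum in $G$ is $\approx I(x)\,\#\{s\text{ heavy}\}$, since the difference is a martingale with bounded increments.

Call a light position {\em exceptional} for $m$ if $X_s(m)\neq\hat x_s$. Let $\nu$ count these positions, and let $\nu'$ count those that lie in $F'$. Revealing $U$ one position at a time gives a martingale showing that $\nu'\approx x\sum_{\rm light}\xi_s$. Revealing $m$ first and then the erasures gives a martingale showing that $\nu'\approx x\nu$. Therefore
\[
\nu-\nu'\approx(1-x)\sum_{s\ \rm light}\xi_s .
\]
The same holds for $m'$, because $(Z,m')$ has the same law as $(Z,m)$. A light position outside $A$ is unrevealed, and is exceptional for $m$ or for $m'$. By the definition of $\xi(x)$, up to a term of mean square $O(T)$,
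\[
G\le I(x)(t-\tau)+I(x)\sum_{s\le\tau}\min\{1,\xi_s/\xi(x)\}.
\]

The entropy of $\pi_s$ in bits is $C\,H(\pi_s)$. It is at least $h(\xi_s)$, and it is at least $1$ if $\xi_s\geq1/2$. By concavity of $h$, it is therefore at least $h(\xi(x))\min\{1,\xi_s/\xi(x)\}$. Finally,
\[
\imath(U^\tau)=\sum_{s\le\tau,\ s\in F'}-\log_q\pi_s(X_s)\approx x\sum_{s\le\tau}H(\pi_s),
\]
because the second moment of $\log_q\pi_s(X_s)$ is bounded in terms of $q$. So $G\le I(x)(t-\tau)+\kappa\,\imath(U^\tau)$, up to a term of mean square $O(T)$. Take $g=\kappa y+I(x)(t-\tau)+\eta T$ in (\ref{eq:G}) and apply Chebyshev's inequality. \done

\begin{thebibliography}{99}
\bibitem{SahaiBalance} A.~Sahai, ``Balancing forward and feedback error correction for erasure channels with unreliable feedback,'' arXiv:0712.0871, 2007.
\bibitem{SahaiDelay} A.~Sahai, ``Why do block length and delay behave differently if feedback is present?'' {\em IEEE Trans. Inform. Theory}, vol.~54, no.~5, 2008. arXiv:cs/0610138.
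\bibitem{Pinsker} M.~S. Pinsker, ``Bounds on the probability and of the number of correctable errors for nonblock codes,'' {\em Problemy Peredachi Informatsii}, vol.~3, no.~4, 1967.
\bibitem{Joshi} G.~Joshi, Y.~Kochman, and G.~Wornell, ``The effect of block-wise feedback on the throughput-delay trade-off in streaming,'' arXiv:1403.0259, 2014.
\bibitem{PET} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby, and M.~Sudan, ``Priority encoding transmission,'' {\em IEEE Trans. Inform. Theory}, vol.~42, no.~6, 1996.
\bibitem{Li} C.~T. Li, ``On multi-rate sequential data transmission,'' arXiv:1210.3427, 2012.
\bibitem{ABP} K.~A. Bartlett, R.~A. Scantlebury, and P.~T. Wilkinson, ``A note on reliable full-duplex transmission over half-duplex links,'' {\em Commun. ACM}, vol.~12, no.~5, 1969.
\bibitem{Gallager} R.~G. Gallager, {\em Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{GZ} M.~Gupta and R.~Y. Zhang, ``The optimal error resilience of interactive communication over binary channels,'' arXiv:2110.15395, 2021.
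\bibitem{Han} T.~S. Han, {\em Information-Spectrum Methods in Information Theory}. Springer, 2003.
\bibitem{Plotkin} M.~Plotkin, ``Binary codes with specified minimum distance,'' {\em IRE Trans. Inform. Theory}, vol.~6, no.~4, 1960.
\bibitem{OS} R.~O'Donnell and R.~A. Servedio, ``Learning monotone decision trees in polynomial time,'' {\em SIAM J. Comput.}, vol.~37, no.~3, 2007.
\end{thebibliography}
\end{document}
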